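\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite, hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}

\title{Visibility in hypercubes and Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $M$ of vertices of a connected graph $G$ is a mutual-visibility set if every two of its members are joined by a shortest path of $G$ with no internal vertex in $M$. The maximum size of such a set is denoted by $\mu(G)$. Axenovich and Liu proved that the hypercube satisfies $\mu(Q_n)>0.186\cdot2^n$. We improve this to $\mu(Q_n)>0.217\cdot2^n$.

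We also extend their theorem from hypercubes to all Cartesian products. If $G$ is a product of any number of connected graphs, the largest of which has $q$ vertices, then $\mu(G)\geq c|V(G)|/q$ for an absolute constant $c>0$. This is best possible up to the value of $c$.

Finally, for products of paths we find the asymptotic value $\mu(G)=(2-o(1))|V(G)|/q$ as $q\to\infty$, uniformly in the number of factors.
\end{abstract}

\maketitle

\section{Introduction}
Given a connected graph $G$ and a set $M\subseteq V(G)$, two vertices of $G$ are called \textit{$M$-visible} if some shortest path between them has no internal vertex in $M$.

\begin{definition}
A set $M\subseteq V(G)$ whose members are pairwise $M$-visible is a mutual-visibility set. The mutual-visibility number $\mu(G)$ is the maximum of $|M|$ over all such sets.
\end{definition}

This parameter goes back to Di Stefano~\cite{DS}. For the hypercube $Q_n$, whose vertices we regard as the subsets of $[n]=\{1,\dots,n\}$, the first bounds were given by Cicerone, Di Fonso, Di Stefano, Navarra, and Piselli~\cite{CDDNP}. Their lower bound has order $2^n/\sqrt n$. Axenovich and Liu~\cite{AL} found the correct order of magnitude by proving
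\begin{equation}\label{eq:AL}
\mu(Q_n)>\tfrac{14}{75}\cdot2^n>0.186\cdot 2^n.
\end{equation}
In the other direction, Kor\v{z}e and Vesel~\cite{KV} showed that $\mu(Q_n)/2^n\leq59/128$ once $n\geq7$. A flag algebra computation of Bodn\'ar, reported in~\cite{AL}, gives $\mu(Q_n)<0.407\cdot2^n$ for large $n$. As far as we know, \eqref{eq:AL} has remained the best lower bound. Our first result improves it.

\begin{theorem}\label{thm:cube}
For all $n\in\mathbb N$, we have $\mu(Q_n)>\frac{32}{147}\cdot2^n>0.217\cdot2^n$.
\end{theorem}

As in~\cite{AL}, the proof uses the daisies of Bollob\'as, Leader, and Malvenuto~\cite{BLM}. If $A\subseteq B$ have sizes $r-t$ and $r+s-t$, then the $r$-sets lying between $A$ and $B$ form a \textit{daisy} $\D_r(s,t)$ with \textit{stem} $A$. We write $\ex(n,\D_r(s,t))$ for the maximum size of a subfamily of $\binom{[n]}r$ without such a daisy.

The bound \eqref{eq:AL} comes from placing a $\D_r(6,3)$-free family in every third layer of $Q_n$. These families, due to Ellis, Ivan, and Leader~\cite{EIL}, consist of bases over $\F_3$ and have density about $0.56$. New daisy-free families were recently found by Feng~\cite{Feng}, by Peji\'c~\cite{Pejic}, and by Behague and Calbet~\cite{BC}, but they do not raise this density for $\D_r(6,3)$. We instead allow the layers to be unevenly spaced.

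\begin{theorem}\label{thm:gaps}
Let $k\geq2$ and let $0\leq r_1<\dots<r_k\leq n$ be integers with $r_{j+1}-r_j\geq3$ for all $j<k$. Then
\begin{equation*}
\mu(Q_n)\geq\binom n{r_1}+\binom n{r_k}+\sum_{j=2}^{k-1}\ex\left(n,\D_{r_j}(r_{j+1}-r_{j-1},\,r_j-r_{j-1})\right).
\end{equation*}
\end{theorem}

When the gaps alternate between $3$ and $4$, only $\D_r(7,3)$ and $\D_r(7,4)$ occur. Bases over $\F_5$ avoid both, although they can contain $\D_r(6,3)$. The gain from the larger field outweighs the loss of layers.

We next turn to general products. The \textit{Cartesian product} $G_1\square\cdots\square G_n$ has vertex set $V(G_1)\times\dots\times V(G_n)$, and two vertices are adjacent if they differ in exactly one coordinate $i$ and their $i$th entries are adjacent in $G_i$. Thus $Q_n$ is the product of $n$ copies of $K_2$. Axenovich and Liu~\cite{AL} suggested studying $\mu$ for the Hamming graph $H(n,q)$, the product of $n$ copies of $K_q$. We show that their theorem extends to arbitrary connected factors, with the optimal dependence on the order of the factors.

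\begin{theorem}\label{thm:products}
Let $G$ be a Cartesian product of connected graphs, each with at most $q$ vertices. Then
\begin{equation*}
\mu(G)\geq\frac{|V(G)|}{20000\,q}.
\end{equation*}
\end{theorem}

In particular, $\mu(H(n,q))=\Theta(q^n)$ for every fixed $q$. To see that the theorem is tight up to the constant, partition $G$ into copies of a factor $G_i$ by fixing the other coordinates. A shortest path between two vertices of a copy stays in that copy, so
\begin{equation}\label{eq:upper}
\frac{\mu(G)}{|V(G)|}\leq\frac{\mu(G_i)}{|V(G_i)|}.
\end{equation}
The right-hand side is at most $3/q$ if $G_i$ is a path or a cycle on $q$ vertices. Hence Theorem~\ref{thm:products} determines $\mu$ up to an absolute constant for every product of paths and cycles.

For \textit{grids}, that is, products of paths, we obtain the constant as well. The two-dimensional case was solved exactly in~\cite{DS}.

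\begin{theorem}\label{thm:grids}
Let $G$ be a grid whose longest factor has $q\geq2$ vertices. Then
\begin{equation*}
\left(2-O(q^{-1/3}\log q)\right)\frac{|V(G)|}{q}\leq\mu(G)\leq\frac{2|V(G)|}{q},
\end{equation*}
where the implied constant is absolute.
\end{theorem}

Theorems~\ref{thm:cube} and~\ref{thm:gaps} are proved in Section~\ref{sec:cube}, Theorem~\ref{thm:products} in Section~\ref{sec:products}, and Theorem~\ref{thm:grids} in Section~\ref{sec:grids}. In Section~\ref{sec:remarks} we discuss what remains open.

\section{Mutual-visibility in $Q_n$}\label{sec:cube}
We state the construction for all grids, since it is needed again in Section~\ref{sec:grids}. The vertices of a grid are the integer vectors $x$ with $0\leq x_i<q_i$, ordered coordinatewise. The \textit{weight} of $x$ is $|x|=\sum_ix_i$, and the vertices of a given weight form a \textit{layer}. Identifying sets with their indicator vectors, $Q_n$ is the grid with all $q_i=2$.

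\subsection{Construction of a mutual-visibility set}
The next lemma adapts the argument of Axenovich and Liu~\cite{AL} to unequal gaps. For hypercubes, its base case is an observation from~\cite{CDDNP}.

\begin{lemma}\label{lem:layers}
Let $R$ be a set of integers, any two of which differ by at least $3$, and let $M$ be a set of vertices of a grid with weights in $R$. Suppose that whenever $r^-<r<r^+$ are consecutive elements of $R$ and $a\leq b$ are vertices of weights $r^-$ and $r^+$, some vertex $c\notin M$ of weight $r$ satisfies $a\leq c\leq b$. Then $M$ is a mutual-visibility set.
\end{lemma}
\begin{proof}
We show that any two distinct vertices $x,y$ with weights in $R$ are $M$-visible, whether or not they belong to $M$. Assume that $g=|y|-|x|\geq0$ and use induction on $g$.

A shortest $x,y$-path has $k$ steps that decrease the weight and $k+g$ steps that increase it, for some $k\geq0$. Every ordering of these signs is realised by a shortest path. If $g=0$, use the ordering $+(+-)^{k-1}-$. Its internal vertices have weight $|x|+1$ or $|x|+2$. If $|x|$ and $|y|$ are consecutive in $R$, use $+(+-)^k(+)^{g-1}$. Its internal vertices have weights strictly between $|x|$ and $|y|$. In both cases no internal vertex is in $M$.

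Otherwise there are consecutive elements $|x|=r^-<r<r^+\leq|y|$ of $R$. Let $x\wedge y$ and $x\vee y$ be the coordinatewise minimum and maximum. Choose $x\wedge y\leq a\leq b\leq x\vee y$ with $|a|=r^-$ and $|b|=r^+$, and take $c$ as in the hypothesis. Each $c_i$ lies between $x_i$ and $y_i$, so $\mathrm{dist}(x,c)+\mathrm{dist}(c,y)=\mathrm{dist}(x,y)$. By induction, the pairs $x,c$ and $c,y$ are $M$-visible. As $c\notin M$, joining the two paths completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gaps}}
\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Let $M$ consist of the whole layers $r_1$ and $r_k$ together with, for each $1<j<k$, a largest $\D_{r_j}(r_{j+1}-r_{j-1},r_j-r_{j-1})$-free subfamily of layer $r_j$. If $A\subseteq B$ have sizes $r_{j-1}$ and $r_{j+1}$, then the $r_j$-sets between them form the forbidden daisy, so one of them is not in $M$. Thus Lemma~\ref{lem:layers} applies with $R=\{r_1,\dots,r_k\}$.
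\end{proof}

\subsection{Proof of Theorem \ref{thm:cube}}
A list of vectors in a $t$-dimensional space is in \textit{general position} if every $t$ of them form a basis. The following fact is classical; see Bose~\cite{Bose}. A short proof is given in the appendix.

\begin{lemma}\label{lem:arcs}
Neither $\F_5^3$ nor $\F_5^4$ contains seven vectors in general position.
\end{lemma}

The use of bases as daisy-free families is due to Ellis, Ivan, and Leader~\cite{EIL}. See also their work on subcubes of dimensions six and seven~\cite{EIL2}, and the matroid formulation in~\cite{PWW}. We gain a little more by also admitting some sets whose rank is at least two short of full.

\begin{lemma}\label{lem:daisy}
Let $p$ be a prime and let $s>t\geq1$ be such that $\F_p^t$ does not contain $s$ vectors in general position. Then for all $n\geq r\geq t$,
\begin{equation*}
\ex(n,\D_r(s,t))>\frac{(p-1)^2}{p^2-p+1}\binom nr.
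\end{equation*}
\end{lemma}
\begin{proof}
Fix a largest $\D_r(s,t)$-free family $\mathcal E\subseteq\binom{[n]}r$ and write $|\mathcal E|=\alpha\binom nr$. Choose $v_1,\dots,v_n\in\F_p^r$ independently and uniformly at random. The rank of $X\subseteq[n]$ is the dimension of the span of $\{v_i:i\in X\}$. Let $\mathcal F$ consist of all $r$-sets of rank $r$ and all members of $\mathcal E$ of rank at most $r-2$.

Suppose that $\mathcal F$ contains a daisy $\D_r(s,t)$. Any two members of the daisy are linked within it by a sequence of exchanges of one element, and an exchange alters the rank by at most one. No member has rank $r-1$. Hence either all members have rank at most $r-2$, or all have rank $r$. The first is impossible because $\mathcal E$ contains no such daisy. In the second case the stem spans a subspace of dimension $r-t$, and the other $s$ elements give vectors in general position in the quotient. This is also impossible, so $\mathcal F$ is $\D_r(s,t)$-free.

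Let $\beta_k$ be the probability that a uniformly random $r\times r$ matrix over $\F_p$ has rank $r-k$. Taking the expectation of $|\mathcal F|\leq|\mathcal E|$ gives $\beta_0+(1-\beta_0-\beta_1)\alpha\leq\alpha$, that is, $\alpha\geq(1+\beta_1/\beta_0)^{-1}$. There are $\prod_{j=0}^{r-1}(p^r-p^j)$ invertible matrices. Choosing first the image and then a surjection onto it, we count $\frac{p^r-1}{p-1}\prod_{j=0}^{r-2}(p^r-p^j)$ matrices of rank $r-1$. Therefore
\begin{equation*}
\frac{\beta_1}{\beta_0}=\frac{p^r-1}{(p-1)(p^r-p^{r-1})}<\frac p{(p-1)^2},
\end{equation*}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Applying \eqref{eq:upper} to $Q_n\square K_2$ shows that $\mu(Q_n)/2^n$ is non-increasing, so we may assume that $n\geq6$. For $\lambda\in\{0,\dots,6\}$, let $R_\lambda$ be the set of $r\in\{0,\dots,n\}$ congruent to $\lambda$ or $\lambda+3$ modulo $7$. It has at least two elements, and its gaps alternate between $3$ and $4$. So when Theorem~\ref{thm:gaps} is applied to $R_\lambda$, every daisy in the sum is a $\D_r(7,3)$ or a $\D_r(7,4)$. Lemmas~\ref{lem:arcs} and~\ref{lem:daisy} with $p=5$ now give
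\begin{equation*}
\mu(Q_n)>\frac{16}{21}\sum_{r\in R_\lambda}\binom nr.
\end{equation*}
Each $r$ belongs to exactly two of the seven sets $R_\lambda$. Averaging over $\lambda$, we obtain $\mu(Q_n)>\frac{16}{21}\cdot\frac27\cdot2^n=\frac{32}{147}\cdot2^n$.
\end{proof}

\section{Mutual-visibility in Cartesian products}\label{sec:products}
Let $G=G_1\square\cdots\square G_n$, where each $G_i$ is connected and has at most $q$ vertices. We may assume that $q\geq2$. Identify the vertices of each $G_i$, in an arbitrary way, with distinct \textit{labels} from $\{0,\dots,q-1\}$. Define the weight $|x|=\sum_ix_i$ and the layers as before.

When we consider two vertices $x,y$, we fix a shortest $x_i,y_i$-path $P_i$ in each $G_i$. The \textit{box} of $x$ and $y$ is $V(P_1)\times\dots\times V(P_n)$. For $u,v$ in the box, we write $u\preceq v$ if for every $i$ the vertex $u_i$ comes no later than $v_i$ on $P_i$. A path in the box is \textit{monotone} if each step advances one coordinate along its path $P_i$. Every monotone $x,y$-path is a shortest path in $G$.

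A \textit{move} advances a single coordinate to a later position on $P_i$, one edge at a time. The weights of the vertices visited during a move are distinct and differ by less than $q$. However, they may oscillate, so the proof of Lemma~\ref{lem:layers} no longer applies. We need new arguments both for crossing a layer and for getting away from the layer in which we start.

\subsection{Construction of a mutual-visibility set}
We first find a sparse family that contains whole stretches of a path. The pigeonhole step below is the one used for spanning sets in~\cite{Pejic} and, in an averaging form, in~\cite{BC}. Related linear conditions on neighbouring layers appear in~\cite{GM}.

\begin{lemma}\label{lem:holes}
For every prime $p$ there is a random family $\mathcal H\subseteq2^{[n]}$ with $\mathbb P(X\in\mathcal H)<1/(p-1)$ for each $X\subseteq[n]$, which always has the following property. If $A,I\subseteq[n]$ are disjoint and $|I|\geq6(p+1)$, then there is a $6$-set $T\subseteq I$ such that $A\cup T'\in\mathcal H$ for all $T'\subseteq T$ with $|T'|\geq2$.
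\end{lemma}
\begin{proof}
Take a uniformly random $n\times n$ matrix over $\F_p$. Put a non-empty set $X$ into $\mathcal H$ if the submatrix formed by the first $|X|$ rows and the columns in $X$ is singular. This has probability at most $\sum_{k=1}^{|X|}p^{-k}<1/(p-1)$.

Given $A$ and $I$, let $r=|A|+2$ and truncate all columns to their first $r$ entries. The columns in $A$ lie in a subspace of $\F_p^r$ of codimension $2$. The $p+1$ hyperplanes containing this subspace cover $\F_p^r$, so one of them contains the columns of some $6$-set $T\subseteq I$. Thus the first $r$ rows are linearly dependent on the columns $A\cup T$. Consequently every subset of $A\cup T$ of size at least $r$ belongs to $\mathcal H$.
\end{proof}

For $1\leq j\leq\lceil\log_2q\rceil$, put $\ell_j=q/2^j$ and use Bertrand's postulate to choose a prime $p_j$ with $10j^2<p_j<20j^2$. Let $\mathcal H_j$ be the family given by Lemma~\ref{lem:holes} for $p_j$. For a vertex $v$ and $\gamma\in\{0,1,2\}$, define
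\begin{equation*}
X_{j,\gamma}(v)=\left\{i\in[n]:\lfloor v_i/\ell_j\rfloor\equiv\gamma\pmod3\right\}.
\end{equation*}
Call $v$ a \textit{hole} if $X_{j,\gamma}(v)\in\mathcal H_j$ for some $j$ and $\gamma$. Each vertex is a hole with probability less than $\sum_{j\geq1}3/(10j^2)<1/2$. Fix the families so that at most half of the vertices are holes.

Let $d=10000q$. By averaging, there is an integer $\lambda$ for which the set
\begin{equation*}
M=\{v\in V(G):|v|\equiv\lambda\pmod d\text{ and $v$ is not a hole}\}
\end{equation*}
has size at least $|V(G)|/(2d)$. It remains to show that $M$ is a mutual-visibility set. We call the layers of weight congruent to $\lambda$ modulo $d$ \textit{selected}. A vertex is \textit{safe} if its weight differs from that of every selected layer by at least $2q$.

\subsection{Crossing a selected layer}
\begin{lemma}\label{lem:strip}
Let $u\preceq v$ be safe vertices of a box with no selected layer between them. Then some monotone $u,v$-path meets no selected layer.
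\end{lemma}
\begin{proof}
Move the coordinates with $u_i\neq v_i$ from $u_i$ to $v_i$, one at a time. If the current weight is at most $|v|$, choose a remaining coordinate with $v_i>u_i$, and otherwise choose one with $v_i<u_i$. This is always possible, since the remaining differences $v_i-u_i$ are non-zero and add up to $|v|$ minus the current weight. After each move the weight lies between $|u|$ and $|v|$ or within $q$ of $|v|$, so it is at least $q$ away from every selected layer. During a move the weight changes by less than $q$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $u\preceq v$ be safe vertices of a box with exactly one selected layer between them, of weight $r$. If $|u|$ or $|v|$ differs from $r$ by at least $4500q$, then some monotone $u,v$-path avoids $M$.
\end{lemma}
\begin{proof}
Reversing the paths $P_i$ if necessary, assume that the hypothesis holds for $v$. Define the height of a vertex $w$ by $h(w)=\pm(|w|-r)$, with the sign chosen so that $h(u)<0<h(v)$. Among all pairs $a,b$ with
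\begin{equation*}
u\preceq a\preceq b\preceq v,\qquad h(a)\leq-2q,\qquad h(b)\geq4500q,
\end{equation*}
choose one at minimum distance. Advancing one coordinate of $a$ to any later position up to $b_i$ takes the height above $-2q$, and the analogous statement holds for $b$. This has two consequences. First, $h(a)>-3q$ and $h(b)<4501q$. So $a$ and $b$ are safe, and Lemma~\ref{lem:strip} joins $u$ to $a$ and $b$ to $v$. Second, during a move from $a_i$ to $b_i$ the height is smallest at the start and largest at the end.

We join $a$ to $b$ by making these moves in a suitable order. All heights stay between $h(a)$ and $h(b)$, so we only have to avoid the vertices of height $0$ that are not holes.

Say that a coordinate $i$ with $a_i\neq b_i$ has \textit{class} $j$ if $\ell_j\leq|b_i-a_i|<2\ell_j$. Reserve $18(p_j+1)$ coordinates of each class $j$, or the whole class if it is smaller. The moves of the reserved coordinates together raise the height by at most
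\begin{equation*}
\sum_j18(p_j+1)\cdot2\ell_j\leq720q\sum_{j\geq1}\frac{j^2}{2^j}=4320q<h(b).
\end{equation*}
Hence moving all unreserved coordinates would take us from $a$ to a vertex of positive height.

Start moving the unreserved coordinates in non-decreasing order of class. Stop as soon as the next one, of class $j$ say, would start at height greater than $-6\ell_j$. Every move that we do make, of class $j'$ say, ends below $-4\ell_{j'}<0$, so the process must stop. Let $w$ be the vertex where it stops. Since $j'\leq j$ for the moves already made, and $h(a)\leq-2q\leq-4\ell_j$, we have
\begin{equation}\label{eq:window}
-6\ell_j<h(w)\leq-4\ell_j.
\end{equation}

Class $j$ has an unreserved coordinate, so it has $18(p_j+1)$ reserved ones. Among these there is a set $I$ of size $6(p_j+1)$ on which $\lfloor b_i/\ell_j\rfloor$ has a constant residue $\gamma$ modulo $3$. For $i\in I$ we have $w_i=a_i$, and $\lfloor a_i/\ell_j\rfloor$ differs from $\lfloor b_i/\ell_j\rfloor$ by $1$ or $2$. Thus $I$ is disjoint from $A=X_{j,\gamma}(w)$. Take $T\subseteq I$ from Lemma~\ref{lem:holes}, and move the six coordinates of $T$ next.

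By \eqref{eq:window}, the height is negative throughout the first two of these moves and positive at the end of the sixth. Every vertex $z$ visited during the last four has $X_{j,\gamma}(z)=A\cup T'$ for some $T'\subseteq T$ with $|T'|\geq2$, so it is a hole. Finally, move all remaining coordinates. The height stays positive until we arrive at $b$.
\end{proof}

\subsection{Leaving a selected layer}
Consider the box of two vertices $x,y$. Let $z^-$ and $z^+$ be the vertices whose $i$th coordinates are the smallest and the largest label on $P_i$, respectively. We say that $x$ \textit{descends} if there is a monotone $x,z^-$-path on which
\begin{equation}\label{eq:descend}
\text{every vertex $v\neq x$ satisfies $|v|\neq|x|$ and $|v|<|x|+q$.}
\end{equation}
We say that $x$ \textit{ascends} if there is a monotone $x,z^+$-path on which every $v\neq x$ satisfies $|v|\neq|x|$ and $|v|>|x|-q$. The same terms are defined for $y$ by reversing the paths $P_i$.

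In this subsection we use only that the labels on each $P_i$ are distinct and differ by less than $q$. We may therefore negate all labels, which exchanges ascending and descending.

\begin{lemma}\label{lem:corner}
Suppose that $x$ and $y$ differ in at least three coordinates.
\begin{enumerate}
\item[(i)] The vertex $x$ ascends or descends.
\item[(ii)] If $x$ does not ascend, then $|z^+|-|x|\leq2(|x|-|z^-|)$.
\item[(iii)] If $|x|=|y|$, then $x$ and $y$ both ascend or both descend.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the coordinates in which $x$ and $y$ differ be $1,\dots,m$. Put $x_i^-=x_i-z_i^-$ and $x_i^+=z_i^+-x_i$, and define $y_i^\pm$ likewise. These numbers are non-negative, and $x_i^-+x_i^+=y_i^-+y_i^+>0$. For $F\subseteq[m]$ we write $x^-(F)=\sum_{i\in F}x_i^-$, and similarly for other sequences.

Call $F$ \textit{low for $x$} if the vertex obtained from $x$ by replacing $x_i$ with $z_i^-$ for all $i\in F$ can be reached from $x$ by a monotone path satisfying \eqref{eq:descend}. Thus $x$ descends exactly when $[m]$ is low. Every singleton is low. Moreover, if $F$ is low and $j\notin F$, then $F\cup\{j\}$ is low in each of the following cases:
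\begin{enumerate}
\item[(a)] $x_j^-=0$;
\item[(b)] $x^-(F)>x_j^+$;
\item[(c)] $x^-(F)=x_j^+$ and $z_j^-$ comes before $z_j^+$ on $P_j$.
\end{enumerate}
Indeed, in case (a) nothing has to be moved. In cases (b) and (c), the weight stays below $|x|$ while coordinate $j$ is moved to $z_j^-$.

A low set $F$ is \textit{optimal} if it maximises $x^-(F)$ and, subject to this, $|F|$. Then no proper superset of $F$ is low, and
\begin{equation}\label{eq:optimal}
x_k^-\leq x^-(F)\leq x_j^+\qquad\text{for all $k\in[m]$ and $j\in[m]\setminus F$.}
\end{equation}
\textit{High} sets are defined by exchanging the signs, and the same rules hold for them. All of this applies to $y$ as well.

\smallskip
\textit{Proof of (i).} Let $\rho>0$ be the largest of the numbers $x_i^\pm$. By symmetry assume that $\rho=x_1^-$. By (b), a low set $F$ with $x^-(F)>\rho$ can be extended to $[m]$, and so can a high set with $x^+(F)>\rho$.

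Suppose that $x$ does not descend. If $j\neq1$ and $x_j^->0$, then $\{1,j\}$ is not low. By (b) and (c), this forces $x_j^+=\rho$, with $z_j^+$ coming before $z_j^-$. By (a) there is at least one such $j$, say $j=2$. Now either $x_3^-=0$, or $x_3^+=\rho$ and $z_3^+$ comes before $z_3^-$. In both cases $x_3^+>0$, and the high version of (b) or (c) lets us add $3$ to the high set $\{2\}$. As $x^+(\{2,3\})>\rho$, the vertex $x$ ascends.

\smallskip
\textit{Proof of (ii).} Let $F$ be an optimal high set for $x$, so $F\neq[m]$. The high version of \eqref{eq:optimal} gives $x_j^+\leq x^+(F)\leq x_j^-$ for all $j\notin F$. Hence
\begin{equation*}
|z^+|-|x|=x^+(F)+\sum_{j\notin F}x_j^+\leq2\sum_{j\notin F}x_j^-\leq2(|x|-|z^-|).
\end{equation*}

\textit{Proof of (iii).} It suffices to prove that $x$ descends or $y$ ascends. Indeed, together with (i) this shows that both vertices ascend whenever $x$ does not descend, and the same holds with $x$ and $y$ exchanged.

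Suppose then that $x$ does not descend and $y$ does not ascend. Put
\begin{equation*}
\delta_i=y_i-x_i=y_i^--x_i^-=x_i^+-y_i^+,
\end{equation*}
so that $\delta_i\neq0$ and $\delta([m])=0$. Let $F$ be an optimal low set for $x$ and $F'$ an optimal high set for $y$. Both are proper subsets of $[m]$. For $j\notin F$ and $k\notin F'$, the two versions of \eqref{eq:optimal} give $x_j^+\geq x_k^-$ and $y_k^-\geq y_j^+$, and hence $\delta_j+\delta_k\geq0$. So $\delta$ is positive everywhere outside $F$ or everywhere outside $F'$. Exchanging $x$ with $y$ and negating all labels preserves $\delta$ and exchanges these alternatives. We may thus assume that $\delta$ is positive outside $F$.

Fix $j\notin F$. By \eqref{eq:optimal},
\begin{equation}\label{eq:j}
y_j^+=x_j^+-\delta_j\geq x^-(F)-\delta_j=y^-(F)+\delta\big([m]\setminus(F\cup\{j\})\big)\geq y^-(F).
\end{equation}
We claim that $F\cup\{j\}$ is high for $y$. If $y_j^+>y^-(F)$, start from $\{j\}$ and add the members of $F$ by (b). Otherwise equality holds throughout \eqref{eq:j}, so $F\cup\{j\}=[m]$ and $|F|\geq2$. Choose $l\in F$ with $y_l^-$ smallest. If $y_j^+>0$, then $y_l^-\leq y_j^+/2<y_j^+$, and we add $l$ to $\{j\}$ by (b). If $y_j^+=0$, we add $j$ to $\{l\}$ by (a). Either way $\{j,l\}$ is high. Since
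\begin{equation*}
y_j^++y_l^+=y^-(F\setminus\{l\})+y_l^-+y_l^+>y^-(F\setminus\{l\}),
\end{equation*}
the other members of $F$ can be added by (b). This proves the claim.

Extend $F\cup\{j\}$ to an inclusion-maximal high set $E$ for $y$. As $y$ does not ascend, there is some $k\notin E$, and $y_k^-\geq y^+(E)$ by (b). Therefore
\begin{equation*}
x_k^-=y_k^--\delta_k\geq y^+(E)-\delta_k=x^+(E)+\delta\big([m]\setminus(E\cup\{k\})\big)\geq x^+(F)+x_j^+>x^+(F),
\end{equation*}
where the last step uses $x_j^+\geq\delta_j>0$. Starting from $\{k\}$ and using (b), we find that $F\cup\{k\}$ is low for $x$. This contradicts the optimality of $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:products}}
\begin{proof}[Proof of Theorem \ref{thm:products}]
Let $x,y\in M$ be distinct, with $|y|-|x|=kd$ and $k\geq0$. Put $h(v)=|v|-|x|$. We find a monotone $x,y$-path with no internal vertex in $M$.

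\smallskip\noindent
\textbf{Case 1:} $k=0$.\\
Here $x$ and $y$ differ in at least two coordinates. If they differ in exactly two, move one and then the other. Every internal vertex differs from $x$ or from $y$ in exactly one coordinate, so it lies in no selected layer.

Otherwise Lemma~\ref{lem:corner}(iii) applies. Assume that both vertices ascend, the other case being symmetric. We obtain a monotone $x,y$-path through $z^+$ whose internal vertices satisfy $h\neq0$ and $h>-q$. If $h<2q$ along the whole path, we are done. If not, let $u$ and $v$ be its first and last vertices with $h\geq2q$. Both satisfy $h<3q$, so they are safe and have no selected layer between them. Replace the part from $u$ to $v$ by the path from Lemma~\ref{lem:strip}.

\smallskip\noindent
\textbf{Case 2:} $k\geq1$.\\
Take any monotone $x,y$-path and, for $t\in[k]$, let $w^t$ be its first vertex with $h\geq(t-\frac12)d$. Then $w^1\preceq\dots\preceq w^k$, and the weight of each $w^t$ is at least $d/2-q=4999q$ away from every selected layer. By Lemma~\ref{lem:cross}, consecutive vertices of this sequence are joined by monotone paths avoiding $M$.

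To join $x$ to $w^1$, apply Lemma~\ref{lem:corner} to the part of the box between these two vertices. Since $h(w^1)\geq4q$, they differ in at least three coordinates, and $h(z^+)\geq4q$ in this smaller box. By (i) and (ii), either $x$ ascends, or $x$ descends and $h(z^-)\leq-2q$. Follow the corresponding path to its first vertex $u$ with $|h(u)|\geq2q$. Up to that point it meets the selected layers only in $x$. Also $u\preceq w^1$ and $|h(u)|<3q$, so $u$ is safe. Continue to $w^1$ by Lemma~\ref{lem:strip} if $h(u)>0$, and by Lemma~\ref{lem:cross} if $h(u)<0$.

The same argument, with the paths reversed and the roles of ascending and descending exchanged, joins $w^k$ to $y$. Together these pieces form the required path.

\smallskip
Hence $\mu(G)\geq|M|\geq|V(G)|/(20000q)$.
\end{proof}

\section{Mutual-visibility in grids}\label{sec:grids}
In a grid we can place the selected layers only slightly more than $q/2$ apart. A box that spans two gaps then has either two long sides or many short ones, and we use a sparse set of holes for each possibility.

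\begin{proof}[Proof of Theorem \ref{thm:grids}]
A mutual-visibility set in a path has at most two vertices, so the upper bound follows from \eqref{eq:upper}. For the lower bound, assume that $q$ is large. Choose an odd prime $p$ with $q^{1/3}\leq p\leq2q^{1/3}$, and put $d=\lceil q/2\rceil+p^2$ and $k=\lceil\log_2p\rceil$.

The set $\Sigma=\{2t^2:t\in\F_p\}$ has more than $p/2$ elements. So $k$ independent random elements of $\F_p$ all miss a given translate of $\Sigma$ with probability less than $1/p$. Hence some $S\subseteq\F_p$ with $|S|\leq k$ meets every translate of $\Sigma$. Let
\begin{equation*}
H_1=\Big\{x\in V(G):\sum_ix_i^2\bmod p\ \in S\Big\}.
\end{equation*}
Replacing $S$ by a suitable translate, we have $|H_1|\leq k|V(G)|/p$.

Next, encode a vertex $x$ by the set $\{(i,t):1\leq t\leq x_i\}$, which has size $|x|$. There are no $p+2$ vectors in general position in $\F_p^2$. For every weight $r\geq2$, Lemma~\ref{lem:daisy} therefore gives a $\D_r(p+2,2)$-free family of density greater than $1-1/(p-1)$ on the ground set of the encoding. By averaging over permutations of the ground set, we may assume that it misses at most a $1/(p-1)$ fraction of the vertices of $G$ of weight $r$. Let $H_2$ be the set of vertices missed, over all $r\geq2$.

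For a suitable integer $\lambda$, the set $M$ of vertices outside $H_1\cup H_2$ with weight in $R=\lambda+d\mathbb Z$ satisfies
\begin{equation*}
|M|\geq\frac1d\left(1-\frac kp-\frac1{p-1}\right)|V(G)|=\left(2-O(q^{-1/3}\log q)\right)\frac{|V(G)|}q.
\end{equation*}
We verify the hypothesis of Lemma~\ref{lem:layers}. Let $a\leq b$ have weights $r-d$ and $r+d$.

\smallskip\noindent
\textbf{Case 1:} $b_i-a_i\geq p$ for two coordinates, say $i=1,2$.\\
The vector $(a+b)/2$ has coordinate sum $r$, so it can be rounded to a vertex $c$ of weight $r$. Writing $e_i$ for the unit vectors, the $p$ vertices $c+t(e_1-e_2)$ with $|t|\leq(p-1)/2$ have weight $r$ and lie between $a$ and $b$. Their sums of squares are $2t^2+2(c_1-c_2)t+\sum_ic_i^2$, and modulo $p$ these values form a translate of $\Sigma$. So one of the vertices is in $H_1$.

\smallskip\noindent
\textbf{Case 2:} $b_i-a_i\geq p$ for at most one coordinate.\\
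The differences $b_i-a_i$ other than the largest add up to at least $2d-q\geq2p^2$, and each is less than $p$. So there is a set $I$ of $p+2$ coordinates with $b_i>a_i$. As $d\geq p$, there is a vertex $c$ of weight $r-2$ with $a\leq c\leq b-\sum_{i\in I}e_i$. The vertices $c+e_i+e_j$, for distinct $i,j\in I$, lie between $a$ and $b$, and their encodings form a daisy $\D_r(p+2,2)$. So one of them is in $H_2$.

\smallskip
By Lemma~\ref{lem:layers}, $M$ is a mutual-visibility set.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The ratio $\mu(Q_n)/2^n$ is non-increasing, so it has a limit. We have not determined this limit. Theorem~\ref{thm:cube} and Bodn\'ar's bound place it between $0.217$ and $0.407$. To beat Theorem~\ref{thm:cube} by placing daisy-free families in every third layer, one would need $\D_r(6,3)$-free families of density above $32/49\approx0.653$. Theorem~\ref{thm:gaps} cannot give a limit above $1/3$, and it would be interesting to know whether $1/3$ is an upper bound for the limit itself.

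We did not optimise the constant in Theorem~\ref{thm:products}. Does every product of connected graphs with at most $q$ vertices satisfy $\mu(G)\geq(2-o(1))|V(G)|/q$ as $q\to\infty$? By Theorem~\ref{thm:grids}, this would mean that grids are asymptotically the worst case. For Hamming graphs we have shown that $\mu(H(n,q))=\Omega(q^{n-1})$ uniformly in $n$ and $q$. We do not know whether this is the right dependence on $q$ when $n$ is large.

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:arcs}]
Seven vectors in general position in $\F_5^3$ give a set $K$ of seven points in the projective plane over $\F_5$, no three of them collinear. Each point of $K$ lies on exactly six lines, and these must be the lines joining it to the other six points of $K$. Hence every line meets $K$ in zero or two points. The lines through a point outside $K$ then split $K$ into pairs, which is impossible since $|K|$ is odd.

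Now suppose that $v_1,\dots,v_7\in\F_5^4$ are in general position. The space $U=\{u\in\F_5^7:\sum_iu_iv_i=0\}$ has dimension three. No non-zero $u\in U$ has three zero coordinates, since any four of the $v_i$ are independent. So the seven coordinate functionals are in general position in the three-dimensional dual of $U$, contradicting the first part.
\end{proof}

\end{document}
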